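# Ear removal and the classification of easy groups and free easy quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Banica–Speicher classification of easy orthogonal groups and their free versions, in the corrected form due to Weber. One factorization, $p=(pq^*)q$, replaces any noncrossing partition by a shorter one together with a partition of four points. The classical and free classifications then follow together by inspecting the partitions of four points.

## 1. The theorem and its history

### Definitions

Let $P(k,l)$ be the set of partitions of $k$ upper and $l$ lower points. The tensor product $p\otimes q$ places diagrams side by side, and $p^*$ is $p$ upside down. The composite $pq$ places $q$ above $p$ and erases the middle row. A *category* is a set of partitions closed under these operations and containing the one-block partitions $\mathrm{id}\in P(1,1)$ and $\sqcap\in P(0,2)$.

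The noncrossing partitions form a category $NC$. A category is *noncrossing* if it lies in $NC$, and *symmetric* if it contains the crossing $\times\in P(2,2)$. We name seven sets of partitions, and put $NC_X=P_X\cap NC$ for each of them.

| Row | Left column | Right column |
|---|---|---|
| 0 | $P_O$: all blocks have size 2 | $P_H$: all blocks have even size |
| 1 | $P_{B^\#}$: see below | |
| 2 | $P_{B'}$: blocks of size $\le2$, even number of points | $P_{S'}$: even number of points |
| 3 | $P_B$: blocks of size $\le 2$ | $P_S$: all partitions |

*Table 1.*

To define $P_{B^\#}$, give the $i$-th upper point the sign $(-1)^i$ and the $j$-th lower point the sign $(-1)^{j+1}$. Then $P_{B^\#}$ consists of the members of $P_{B'}$ in which every pair joins opposite signs.

Fix $n$. For $p\in P(k,l)$, let $T_p:(\mathbb C^n)^{\otimes k}\to(\mathbb C^n)^{\otimes l}$ be the matrix whose entry is $1$ if its indices are constant on every block, and $0$ otherwise.

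An $n\times n$ matrix $u$ over a unital $C^*$-algebra is *orthogonal* if its entries are self-adjoint and $uu^t=u^tu=1$. It is *cubic* if, in addition, any two entries at different places in the same row or column have product zero. A scalar matrix $T$ is an *intertwiner* if $Tu^{\otimes k}=u^{\otimes l}T$.

An *orthogonal quantum group* is given by a $C^*$-algebra generated by the entries of an orthogonal $u$, with comultiplication $u_{ij}\mapsto\sum_k u_{ik}\otimes u_{kj}$. As usual, the algebra is taken in its universal completion, and isomorphisms must preserve $u$. Closed subgroups $G\subset O_n$ are the commutative case.

Such a group is *easy* if its intertwiner spaces are spanned by maps $T_p$. An orthogonal quantum group is *free* if its intertwiner spaces are spanned by maps $T_p$ with $p\in NC$. Table 2 defines seven universal algebras.

| Row | Row and column sums of $u$ | $u$ orthogonal | $u$ cubic |
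|---|---|---|---|
| 0 | no condition | $O_n^+$ | $H_n^+$ |
| 1 | all equal | $B_n^{\#+}$ | |
| 2 | all equal and central | $B_n^{\prime+}$ | $S_n^{\prime+}$ |
| 3 | all equal to 1 | $B_n^+$ | $S_n^+$ |

*Table 2.*

On the classical side, $S_n$ and $H_n$ are the groups of permutation and signed permutation matrices. The group $B_n$ is the stabilizer in $O_n$ of $\xi=\sum_i e_i$. We write $S_n'=\pm S_n$ and $B_n'=\pm B_n$.

**Theorem** (Banica–Speicher [1], Weber [5]).

1. *There are exactly six symmetric categories, the $P_X$ with $X\ne B^\#$. There are exactly seven noncrossing categories, the $NC_X$.*
2. *The easy groups are precisely $O_n,H_n,B_n',S_n',B_n,S_n$. The free quantum groups are precisely those of Table 2. For $n\geq3$ neither list has repetitions, so the lists correspond bijectively to those in (1).*
3. *For $X\neq B^\#$, the category generated by $NC_X$ and $\times$ is $P_X$, and the maximal commutative quotient of $C(X_n^+)$ is $C(X_n)$. For $X=B^\#$ these operations give $P_{B'}$ and $C(B_n')$.*

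Thus, for $n\ge3$, liberation matches the six easy groups bijectively with six free quantum groups, and there is exactly one further free quantum group.

### Previous proofs

The classical part is [1, Theorem 2.8]. The free part and the correspondence are Theorems 3.16, 4.1 and 4.5 of [1], where six free quantum groups are claimed. That count is false. Weber [5] showed that $B_n'$ has two free versions and proved the statement above, so this is the form that has to be proved.

The proof in [1] extracts the individual blocks of a partition, classifies the possible sets of block sizes, and rebuilds partitions from blocks. It has three cases according to the singletons present.

Weber's proof [5, §2] follows the same plan. It describes seven generated categories one by one, with a separate argument about virtual pairs of singletons for $B^\#$. It then relates partitions to their blocks to show that the list is complete.

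The most economical organization I know divides into four cases, according to the presence of the double singleton and the four-block, and identifies the generated categories in each case. This is the method of [4], which also treats two colours. See [2] for a survey.

### What is new

The new ingredient is the lemma of Section 2. It is a statement about one partition, and it holds in all categories simultaneously. It shows *before* any classification that a noncrossing category is determined by its members with at most four points.

This removes block extraction, the analysis of block sizes, and all the separate generation arguments. The symmetric case costs two further observations, and $B^\#$ needs only a check of the axioms.

The four test partitions of Section 3 and the relations of Table 2 are taken from [1, 5]. The identity $pp^*p=p$ is standard; see [3, §2]. The passage from categories to quantum groups is the usual one from [1], and is included for completeness. Beyond basic $C^*$-algebra theory, the only result quoted is Woronowicz's duality theorem, which plays no part in the proof of (1).

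## 2. Removing an ear

The operation
$$p\mapsto(\mathrm{id}\otimes p)(\sqcap\otimes\mathrm{id}^{\otimes(k-1)})$$
moves the first upper point of $p\in P(k,l)$ to the start of the lower row. Its mirror images move the other end points. Hence membership in a category depends only on the partition of the points arranged around a circle, and we may *rotate* freely.

We may also *cap* two neighbouring points, that is, compose with $\sqcup=\sqcap^*$ there. This merges their blocks and erases the two points.

**Lemma.** *Let $p$ be a noncrossing partition of $m\ge3$ points. There are noncrossing partitions $q$ of $m-2$ points and $w$ of four points such that, for every category $\mathcal C$,*
$$p\in\mathcal C\iff q\in\mathcal C\ \text{ and }\ w\in\mathcal C.$$

*Proof.* Call three consecutive points $x,y,z$ of the circle an *ear* if every block meeting $\{y,z\}$ either contains $x$ or lies inside $\{y,z\}$.

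An ear exists. This is clear if all blocks are singletons. Otherwise put the points on a line, and choose a non-singleton block spanning the shortest interval. Since $p$ is noncrossing, any other block meeting this interval lies strictly inside it, and so is a singleton. If the interval has at least three points, its first three form an ear. If it has two, they form an ear with the preceding point of the circle.

Rotate $p$ so that its lower row is an ear $x,y,z$, and put
$$q=(\mathrm{id}\otimes\sqcup)\,p\in NC(m-3,1),\qquad w=pq^*\in NC(1,3).$$
These belong to every category containing $p$.

By the definition of an ear, $q$ is just $p$ with $y,z$ erased. In both $p$ and $q$, only the block of $x$ can meet both rows. Therefore $q^*q=p^*p$: each consists of two copies of the upper row of $p$, joined along the block of $x$ if that block reaches the upper row, and nowhere else. Placing this diagram above $p$ leaves $p$ unchanged. Thus
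$$wq=pq^*q=pp^*p=p,$$
so $p$ belongs to every category containing $q$ and $w$. ∎

## 3. The categories

Write a partition as a word read around the circle. Equal letters mark a block, and each $\bullet$ is a separate singleton. The four *test partitions* are
$$\bullet\bullet,\qquad a{\bullet}a{\bullet},\qquad \bullet,\qquad aaaa.$$
Viewed in $P(1,1)$, the partition $\bullet\bullet$ is a broken string. Composing with it *detaches* any chosen point from its block.

**Proposition.** *Two categories containing the same test partitions contain the same noncrossing partitions.*

*Proof.* By the lemma and induction, it suffices to consider noncrossing partitions of $0$, $1$, $2$ or $4$ points. The empty partition, $aa$ and $aabb$ lie in every category. Up to rotation, only three others are not test partitions:
$$aa{\bullet}{\bullet},\qquad {\bullet}{\bullet}{\bullet}{\bullet},\qquad aaa{\bullet}.$$
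Capping the first two points of any of them gives $\bullet\bullet$. Conversely, $\bullet\bullet$ gives the first two by tensor products.

The third lies in a category exactly when $\bullet\bullet$ and $aaaa$ both do. Indeed, if $p=aaa\bullet$ is drawn with upper row $aa$, then $p^*p=aaaa$. In the other direction, detach one point of $aaaa$. ∎

A noncrossing category is therefore determined by its test partitions. So is a symmetric category, because it is closed under permuting points, and every partition is a permutation of a noncrossing one. In particular, each is generated by the test partitions it contains, together with $\times$ in the symmetric case.

**At most seven, and at most six.** In any category we have the following implications.

- (a) $\bullet\Rightarrow a{\bullet}a{\bullet}$: rotate $\bullet\otimes aa$ to $a{\bullet}a$, and tensor with $\bullet$.
- (b) $a{\bullet}a{\bullet}\Rightarrow\bullet\bullet$: cap two neighbours.
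- (c) $\bullet\bullet$ and $aaaa\Rightarrow a{\bullet}a{\bullet}$: detach two opposite points.
- (d) $\bullet\bullet$ and $\times\Rightarrow a{\bullet}a{\bullet}$: permute $aa{\bullet}{\bullet}$.

By (a) and (b), a category contains an initial segment of the list $\bullet\bullet,\ a{\bullet}a{\bullet},\ \bullet$. Assign it to row $0$, $1$, $2$ or $3$ according to the length of that segment. Assign it to the right column if it contains $aaaa$, and to the left column otherwise.

Each of these eight positions holds at most one noncrossing category and at most one symmetric category. By (c), the right position in row 1 is empty, which leaves seven. By (d), row 1 has no symmetric category, which leaves six.

**All positions occur.** Each set in Table 1 contains exactly the test partitions prescribed by its position, and so does its intersection with $NC$. The six sets outside row 1 contain $\times$. It remains to check that the seven sets are categories.

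All contain $\mathrm{id}$ and $\sqcap$. All are closed under tensor product and involution; for $P_{B^\#}$, these operations preserve or reverse all the signs of a factor simultaneously.

Composition glues points and removes them two at a time, so it preserves evenness of the number of points and evenness of all blocks. Blocks of size at most two glue into paths and loops, so they produce blocks of size at most two. In $P_{B^\#}$, a resulting pair comes from a path of $j$ pairs and $j-1$ gluings. The sign changes at each of these $2j-1$ steps, so the ends have opposite signs.

This proves (1). It also proves the categorical half of (3). For $X\ne B^\#$, the category $P_X$ is generated by $\times$ and its test partitions, which lie in $NC_X$. The category generated by $NC_{B^\#}$ and $\times$ lies in $P_{B'}$ and contains $a{\bullet}a{\bullet}$ by (d), so it equals $P_{B'}$.

## 4. The groups and quantum groups

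We use the orthogonal case of Woronowicz's Tannaka–Krein theorem [6].

> Let $\mathcal T(k,l)$ be vector spaces of linear maps $(\mathbb C^n)^{\otimes k}\to(\mathbb C^n)^{\otimes l}$. Suppose they are closed under tensor product, composition and adjoint, and contain the identity and $\sum_i e_i\otimes e_i$. Then the universal $C^*$-algebra of an orthogonal matrix having all these maps as intertwiners defines an orthogonal quantum group, whose intertwiner spaces are exactly the $\mathcal T(k,l)$. Every orthogonal quantum group arises in this way from its own intertwiner spaces.

The definition of $T_p$ gives
$$T_{p\otimes q}=T_p\otimes T_q,\qquad T_{p^*}=T_p^*,\qquad T_pT_q=n^cT_{pq}.$$
Here $c$ counts the components erased in the middle row, each of which carries one free summation index.

So every category $\mathcal C$ defines a quantum group with intertwiners $\operatorname{span}\{T_p:p\in\mathcal C\}$. Conversely, for any orthogonal $u$, the partitions $p$ for which $T_p$ is an intertwiner form a category. In particular, it is enough to impose the relations coming from generators of $\mathcal C$.

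The relation for $\times$ says that the entries of $u$ commute. Hence the easy groups are exactly the objects defined by symmetric categories. Intersecting with $NC$ shows likewise that the free quantum groups are exactly those defined by noncrossing categories.

**Identification.** Write $r_i$ and $c_j$ for the row and column sums of $u$. Comparing entries in $T_pu^{\otimes k}=u^{\otimes l}T_p$ gives the following relations.

| $p$ | $T_p$, after a rotation | Relation, for all indices |
|---|---|---|
| $\bullet\bullet$ | $e_j\mapsto\xi$ | $c_j=r_i$ |
| $a{\bullet}a{\bullet}$ | $e_j\otimes e_l\mapsto\xi\otimes e_j$ | $u_{kj}c_l=r_iu_{kj}$ |
| $\bullet$ | $1\mapsto\xi$ | $1=r_i$ |
| $aaaa$ | $e_j\otimes e_l\mapsto\delta_{jl}\,e_j\otimes e_j$ | $\delta_{ik}u_{ij}u_{il}=\delta_{jl}u_{ij}u_{kj}$ |

Imposed successively, the first three say that the sums are equal, central, and equal to 1. The last says that $u$ is cubic. Thus $NC_X$ defines the quantum group $X_n^+$ of Table 2.

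These are the usual presentations. For $S_n^{\prime+}$, centrality is redundant by (c). For $S_n^+$, the relations give $u_{ij}=u_{ij}r_i=u_{ij}^2$, so the entries are projections. Conversely, in an orthogonal matrix of projections each row and column sums to 1, so the matrix is cubic.

Adjoining $\times$ takes the maximal commutative quotient. By Gelfand duality, this is the algebra of functions on the real orthogonal matrices satisfying the same relations. A real cubic matrix is a signed permutation matrix. A common row sum $r$ of $g\in O_n$ is $\pm1$, since $g\xi=r\xi$. Hence $P_X$ defines the group $X_n$ for $X\ne B^\#$, and the relations of $B_n^{\#+}$ give $B_n'$. This proves (3) and establishes both lists in (2).

**No repetitions for $n\ge3$.** The groups $S_n,S_n',H_n$ have orders $n!$, $2\cdot n!$ and $2^n n!$. The group $B_n\cong O_{n-1}$ is infinite. The matrices $-1$ and $\operatorname{diag}(-1,1,\dots,1)$ show that $B_n\subsetneq B_n'\subsetneq O_n$. So the six groups are distinct.

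By (3), it remains only to separate $B_n^{\#+}$ from $B_n^{\prime+}$. We use a small model of the free product description in [5]. Let $E$ be the orthogonal projection onto $\mathbb C\xi$, and let $s,t\in M_2(\mathbb C)$ be noncommuting self-adjoint unitaries. Then
$$u=E\otimes s+(1-E)\otimes t$$
is orthogonal, and all its row and column sums equal $s$. But $s$ does not commute with $u_{11}-u_{12}=t$. So $u$ satisfies the relations of $B_n^{\#+}$ and not those of $B_n^{\prime+}$. The theorem is proved. ∎

## 5. A shortcut for groups alone

This section is not needed above. It shows by linear algebra, without Sections 2 and 3, that there are no further easy groups.

By duality and rotation, an easy group is an intersection of stabilizers in $O_n$ of vectors $T_p$, where $p$ has no upper points. Up to the order of its factors,
$$T_p=\bigotimes_{b\in p}\xi_{|b|},\qquad\text{where }\ \xi_k=\sum_i e_i^{\otimes k}.$$
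A matrix $g\in O_n$ fixes this product exactly when it multiplies each factor by a sign and these signs have product 1.

Consider the equation $g^{\otimes k}\xi_k=\varepsilon\xi_k$ with $\varepsilon=\pm1$. For $k=1$ it says $g\in\varepsilon B_n$, and for $k=2$ it says $\varepsilon=1$. For $k\ge3$, taking the inner product with $\xi_k$ shows that it is equivalent to
$$\sum_{i,j}\varepsilon g_{ij}^k=n=\sum_{i,j}g_{ij}^2.$$
Since $|g_{ij}|\le1$, equality must hold term by term. For even $k$ this means $g\in H_n$ and $\varepsilon=1$. For odd $k$ it means $g\in\varepsilon S_n=H_n\cap\varepsilon B_n$.

So the stabilizer of $T_p$ is defined by at most three conditions:

- $g\in H_n$, if $p$ has a block of size at least three;
- $g\in B_n'$, if $p$ has a block of odd size;
- $g\in B_n$, if $p$ has an odd number of blocks of odd size.

The intersections of subfamilies of $\{H_n,B_n',B_n\}$ inside $O_n$ are exactly $O_n,H_n,B_n',S_n',B_n,S_n$.
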